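\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Om{\Omega}
\def\Ob{\overline\Omega}
\def\K{\mathbb{K}}
\def\G{\mathbb{G}}
\def\E{\mathcal{E}}
\def\A{\mathcal{A}}
\def\Hh{\mathcal{H}}
\def\dd{\mathsf{d}}
\def\T{\mathsf{T}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\Wr{W_{\rm ref}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[Multiphase flows in rough porous media]{Minimizing movements for multiphase flows in rough porous media: a sharp convergence result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canc\`es, Gallou\"et and Monsaingeon proved that the Jordan--Kinderlehrer--Otto scheme for $N+1$ immiscible phases converges when the porous medium is smooth and geodesically convex. We determine its limits in any bounded Lipschitz domain, for measurable porosity and permeability. They satisfy the energy identity and a Darcy law governed by the metric differential of the transport cost. They solve the original system for all initial data if and only if this differential is the norm defined by the permeability. This holds for almost everywhere continuous permeabilities and fails in general; a regularized cost works for every permeability. In rough media the pressure gradients are defined phase by phase, where the phase is present. If the boundary and the porosity are smooth and the permeability is Lipschitz, all pressures belong to $L^2(H^1)$, so that the original theorem holds without any convexity of the medium.
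\end{abstract}

\maketitle

\noindent{\small{\bf Keywords.} Multiphase flows, minimizing movements, measurable coefficients, metric differential, chain rule.

\smallskip
\noindent{\bf AMS subjects classification.} 35K65, 35A15, 49Q22, 76S05}

\tableofcontents

\section{Introduction}

\subsection{Multiphase flows in a rough porous medium}
Let $\Om\subset\R^d$ be a porous medium with porosity $\omega$ and permeability $\K$, let $T>0$, and set $Q=\Om\times(0,T)$. The pores are filled by $N+1\ge2$ incompressible immiscible phases. Phase $i\in\{0,\dots,N\}$ has content $s_i$, saturation $u_i=s_i/\omega$, speed $v_i$, pressure $p_i$ and constant viscosity $\mu_i>0$, and it feels an external potential $\Psi_i$. With $h_i=p_i+\Psi_i$, the model of \cite{CGM} reads
\be\label{eq:system}
\partial_ts_i+\nabla\cdot(s_iv_i)=0,\qquad v_i=-\frac{\K}{\mu_i}\nabla h_i,\qquad \sum_{i=0}^Ns_i=\omega,
\ee
\be\label{eq:cap}
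h_i-h_0=\pi_i(u,x)+\Psi_i-\Psi_0,
\ee
with no flux through $\partial\Om$. The saturation vector $u$ lies in the simplex $\Delta=\{a\in\R_+^{N+1}:\sum_ia_i=1\}$. The relation $s=\omega u$ is understood throughout, also when these letters carry indices or accents. Our assumptions are as follows.
\begin{enumerate}[({A}1)]
\item $\Om$ is a bounded connected open set with Lipschitz boundary, and $\omega$ is measurable with $0<\omega_\star\le\omega\le1$.
\item $\K$ is a Borel field of symmetric matrices with $0<\kappa_\star I\le\K(x)\le\kappa^\star I$ for all $x\in\Om$.
\item The functions $\Psi_i$ are Lipschitz on $\Ob$. The capillary pressures $\pi=(0,\pi_1,\dots,\pi_N)$ and their potential $\Pi$ are Lipschitz on $\Delta\times\Ob$. For some $0<\varpi_\star\le\varpi^\star$, the quantity $D(b|a,x)=\Pi(b,x)-\Pi(a,x)-\pi(a,x)\cdot(b-a)$ satisfies
\be\label{eq:conv}
\frac{\varpi_\star}2|b-a|^2\le D(b|a,x)\le\frac{\varpi^\star}2|b-a|^2 .
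\ee
\end{enumerate}
The data of \cite{CGM} are of this form once the capillary energy is written in terms of saturations and normalized by adding a function of $x$. The initial content is $s^0=\omega u^0$, where $u^0:\Om\to\Delta$ is measurable and $m_i=\int_\Om s_i^0>0$ for all $i$. The state space is
$$
\A=\Big\{s=\omega u\ :\ u:\Om\to\Delta\text{ measurable},\ \int_\Om s_i=m_i\text{ for all }i\Big\}.
$$

Darcy's law involves $\nabla h_i$ only where phase $i$ is present. We express this through a weighted form of Haj\l asz's description of Sobolev functions \cite{Haj}.

\begin{Def}[Admissible potentials]\label{def:adm}
A function $h\in L^2(\Om)^{N+1}$ is admissible for $u:\Om\to\Delta$, with modulus $g\in L^2(\Om)$, $g\ge1$, if \eqref{eq:cap} holds a.e. and
\be\label{eq:two}
\sqrt{u_i(x)}\,|h_i(x)-h_i(y)|\le|x-y|\,\big(g(x)+g(y)\big)
\ee
for all $i$ and all $x,y$ outside a null set.
\end{Def}

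On $\{g\le L\sqrt{u_i}\}$, the function $h_i$ agrees a.e. with a $2L$-Lipschitz function. This defines the approximate gradient $\nabla h_i$ a.e. on $\{u_i>0\}$, and $\sqrt{u_i}|\nabla h_i|\le4g$. If $h_i$ agrees with an $H^1$ function on a measurable subset, their gradients agree a.e. there.

We also need Darcy's law for a measurable field of norms $\|\cdot\|_x$ on $\R^d$, uniformly equivalent to the Euclidean norm. The dual norms are denoted by $\|\cdot\|_{x,*}$.

\begin{Def}[Weak solution]\label{def:sol}
A curve $s:[0,T]\to\A$ is a weak solution for the norms $\|\cdot\|_x$ if there are $h\in L^2(Q)^{N+1}$, $g\in L^2(Q)$ and vector fields $v_i$ with $\iint_Qs_i|v_i|^2<\infty$ such that:
\begin{enumerate}[(i)]
\item for a.e. $t$, $h(t)$ is admissible for $u(t)$ with modulus $g(t)$;
\item for all $i$, $t\in[0,T]$ and $\varphi\in H^1(\Om)$,
\be\label{eq:CE}
\int_\Om\varphi\,(s_i(t)-s_i^0)=\int_0^t\!\!\int_\Om s_iv_i\cdot\nabla\varphi;
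\ee
\item for all $i$, a.e. on $\{s_i>0\}$,
\be\label{eq:law}
\frac{\mu_i}2\|v_i\|_x^2+\frac1{2\mu_i}\|\nabla h_i\|_{x,*}^2=-v_i\cdot\nabla h_i .
\ee
\end{enumerate}
It is a \emph{Darcy solution} if $\|\xi\|_x^2=\K^{-1}(x)\xi\cdot\xi$. A Darcy solution with $h\in L^2((0,T);H^1(\Om))^{N+1}$ is a \emph{Sobolev solution}.
\end{Def}

For a Darcy solution, \eqref{eq:law} says that $v_i=-\K\nabla h_i/\mu_i$. Since $H^1$ functions satisfy \eqref{eq:two} (see \eqref{eq:max} below), Sobolev solutions are exactly the weak solutions of \cite[Definition 1.1]{CGM}.

\subsection{Energy and distances}

\subsubsection{The energy}
We set
$$
e(a,x)=\Pi(a,x)+a\cdot\Psi(x),\qquad \E(s)=\int_\Om\omega\,e(u,x)\,dx\quad\text{for }s\in\A .
$$

\subsubsection{The geometry induced by the permeability}
Let
\be\label{eq:d}
\dd(x,y)=\inf_\gamma\int_0^1\big(\K^{-1}(\gamma)\gamma'\cdot\gamma'\big)^{1/2}dt,
\ee
where $\gamma$ ranges over the $C^1$ paths from $x$ to $y$ in $\Om$. By reparametrization, $\sqrt{\mu_i}\,\dd$ is the distance $d_i$ of \cite{CGM}. By (A1)--(A2), $\dd$ is comparable to the Euclidean distance and extends to $\Ob$. By a theorem of Kirchheim (see Appendix \ref{app}), for a.e. $x$ the limit
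$$
\|\xi\|^{\dd}_x=\lim_{r\downarrow0}\frac{\dd(x,x+r\xi)}r
$$
exists for all $\xi$ and is a norm, called the metric differential.

It is convenient to let the cost depend on the time step $\tau\in(0,1]$. We consider distances $\dd_\tau$ on $\Ob$ and a field of norms such that
\be\label{eq:dtau}
\frac{|x-y|}{C}\le\dd_\tau(x,y)\le C|x-y|,\qquad
\lim_{\tau\to0}\frac{\dd_\tau(x,x+\tau\xi)}\tau=\|\xi\|_x
\ee
for a.e. $x$ and all $\xi$. The limit is then locally uniform in $\xi$. Two choices matter.
\begin{itemize}
\item The \emph{original scheme} is $\dd_\tau=\dd$, for which $\|\cdot\|_x=\|\cdot\|_x^\dd$.
\item The \emph{regularized scheme} uses \eqref{eq:d} with $\K$ replaced by
$$
\K_\tau=\chi_\tau\,(\K*\varrho_{\sqrt\tau})+(1-\chi_\tau)\kappa_\star I,\qquad
\chi_\tau=\one_{\{{\rm dist}(\cdot,\Om^c)>3\sqrt\tau\}}*\varrho_{\sqrt\tau},
$$
where $\varrho_\eps$ is a standard mollifier supported in the ball of radius $\eps$. Then $\|\xi\|_x^2=\K^{-1}(x)\xi\cdot\xi$, by Proposition \ref{prop:norm}.
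\end{itemize}
Let $W_i$ be the quadratic Wasserstein distance between measures of mass $m_i$ for the cost $\mu_i\dd_\tau^2$, and let $W^2=\sum_iW_i^2$. The same construction with the cost $|x-y|^2$ for all phases gives a distance $\Wr$ on $\A$, uniformly equivalent to $W$.

\subsection{The scheme and the main results}
The minimizing movement scheme \cite{JKO,AGS} is
\be\label{eq:JKO}
s^n=\operatorname*{Argmin}_{s\in\A}\Big(\frac{W^2(s,s^{n-1})}{2\tau}+\E(s)\Big),\qquad n\ge1 .
\ee
We put $s^\tau(0)=s^0$ and $s^\tau(t)=s^n$ for $(n-1)\tau<t\le n\tau$. By a \emph{limit of the scheme} we mean a limit in $L^2(\Om)^{N+1}$, uniform on $[0,T]$, of a sequence $s^{\tau_k}$ with $\tau_k\to0$.

\begin{thm}\label{thm:main}
Assume {\rm(A1)--(A3)} and \eqref{eq:dtau}. Every sequence $\tau_k\to0$ has a subsequence along which $s^{\tau_k}$ converges, uniformly in time in $L^2(\Om)^{N+1}$ and a.e. in $Q$, to a weak solution for the norms $\|\cdot\|_x$. Every weak solution belongs to $C([0,T];L^2(\Om))^{N+1}$ and satisfies, for all $t\in[0,T]$,
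\be\label{eq:EI}
\E(s^0)-\E(s(t))=\sum_i\int_0^t\!\!\int_\Om\mu_is_i\|v_i\|_x^2=\sum_i\int_0^t\!\!\int_\Om\frac{s_i}{\mu_i}\|\nabla h_i\|_{x,*}^2 .
\ee
\end{thm}

In particular, the limits of the regularized scheme are Darcy solutions for every $\K$. For the original scheme there is an exact criterion.

\begin{thm}\label{thm:iff}
Under {\rm(A1)--(A3)}, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item For a.e. $x$ and all $\xi$, $(\|\xi\|_x^\dd)^2=\K^{-1}(x)\xi\cdot\xi$.
\item For every initial datum, all limits of the original scheme are Darcy solutions.
\item For every initial datum with $u^0$ Lipschitz, at least one limit of the original scheme is a Darcy solution.
\end{enumerate}
Condition {\rm(a)} holds if $\K$ is continuous, or just upper semicontinuous, at almost every point. If $d\ge2$, it fails for some $\K$ with values in $\{I,2I\}$.
\end{thm}

The last result recovers the full conclusion of \cite[Theorem 1.2]{CGM} with no convexity assumption on the medium.

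\begin{thm}\label{thm:H1}
Assume {\rm(A1)--(A3)}.
\begin{enumerate}[\rm(i)]
\item Let $\partial\Om$ be smooth and $\omega\in C^\infty(\Ob)$. If $\K$ is Lipschitz, all limits of the original scheme are Sobolev solutions. For every $\K$, all limits of the regularized scheme are Sobolev solutions.
\item If $N=1$, every Darcy solution is a Sobolev solution.
\end{enumerate}
\end{thm}

\begin{rem}
For $N\ge2$, outside Theorem \ref{thm:H1}(i) and the setting of \cite{CGM}, we do not know whether the potentials belong to $L^2(H^1)$; we only prove \eqref{eq:two}. We do not address uniqueness. As in \cite{CGM}, the relative permeabilities are linear and the capillary pressure laws are continuous in $x$.
\end{rem}

\subsection{Goal and positioning of the paper}
The convergence theorem of \cite{CGM} requires smooth $\K$ and $\omega$, and a domain that is convex and also geodesically convex for an extension of the metric $\K^{-1}$. These hypotheses serve the flow interchange argument of Matthes, McCann and Savar\'e \cite{MMS}, from which compactness is derived. They exclude layered media and domains with obstacles. Our goal is to remove them and to find out exactly when the scheme remains consistent.

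For a single equation, Lisini \cite{Lis} treated coefficients whose inverse is lower semicontinuous. The gradient flow of the entropy is known to be governed by the infinitesimal structure of the distance, in Finsler manifolds \cite{OS} and in metric measure spaces \cite{AGS14a}. Sturm \cite{Stu97} showed that a measurable diffusion matrix is not determined by its intrinsic distance; see also \cite{KSZ}. The counterexample in Theorem \ref{thm:iff} is a version of his construction. A related discrepancy appears in the homogenization of the JKO scheme \cite{DGW}. The scalar arguments rest on displacement convexity or on truncations of a single unknown. Neither is available for \eqref{eq:system}--\eqref{eq:cap}: the phases are coupled at leading order, and even quadratic cross-diffusion energies fail to be displacement semiconvex \cite{DJ}.

Non-convex domains have been studied for the entropy \cite{LS,CFM}, for fourth-order systems \cite{HHL}, and for transport distances with a nonlinear mobility, under a condition which the linear mobility violates \cite{Mur}. The conformal change of metric that makes a boundary convex is due to Wang (see \cite{Wang,LS}), and short-time transport estimates for the Neumann heat flow on non-convex domains are given in \cite{Stu25}. We know of no earlier convergence result for \eqref{eq:JKO} without the geometric hypotheses of \cite{CGM}.

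We follow De Giorgi's energy-dissipation strategy \cite{AGS}, with three additional ingredients. In Section \ref{sec:one}, cut-off functions built from $D$ turn the degenerate dissipation bound into the two-point estimate \eqref{eq:two}. In Section \ref{sec:chain}, this estimate and the uniform convexity of $\Pi$ yield a chain rule. Theorems \ref{thm:main} and \ref{thm:iff} follow in Sections \ref{sec:conv} and \ref{sec:nec}. In Section \ref{sec:H1}, flow interchange is run for the finite time $\tau^2$, in a metric that is only close to the true one; this gives Theorem \ref{thm:H1}.

\section{Discrete pressures and one-step estimates}\label{sec:one}

The letters $c,C$ denote positive constants that depend on the data, but not on $\tau$ or $n$. Norms $\|\cdot\|_2$ are taken in $L^2(\Om)$.

\subsection{Preliminaries on the potentials}
Let $M$ be the Hardy--Littlewood maximal operator, applied to functions extended by zero outside $\Om$. It is bounded on $L^2$. A bounded Lipschitz domain is doubling and supports a $1$-Poincar\'e inequality, so that by \cite[Theorem 3.2]{HK}
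\be\label{eq:max}
|f(x)-f(y)|\le C|x-y|\big(M|\nabla f|(x)+M|\nabla f|(y)\big),\qquad f\in H^1(\Om).
\ee
This holds outside a null set, and for all $x,y\in\Om$ if $f$ is continuous. Conversely, if $f,g\in L^2(\Om)$ and $|f(x)-f(y)|\le|x-y|(g(x)+g(y))$ outside a null set, then $f\in H^1(\Om)$ and $|\nabla f|\le Cg$; see \cite{Haj}.

With $\one=(1,\dots,1)$, define the Lipschitz map
$$
q(a,x)=\pi(a,x)+\Psi(x)+\big(\Pi(a,x)-\pi(a,x)\cdot a\big)\one .
$$
Then $q(a,x)\cdot a=e(a,x)$, and for $a,b\in\Delta$,
\be\label{eq:q}
D(b|a,x)=e(b,x)-q(a,x)\cdot b,\qquad (q(a,x)-q(b,x))\cdot(a-b)\ge\varpi_\star|a-b|^2 .
\ee
We always write $w=q(u,\cdot)$. Relation \eqref{eq:cap} means that $h=w+P\one$ for a scalar function $P$. By \eqref{eq:conv} and \eqref{eq:q},
\be\label{eq:Econv}
\E(\hat s)-\E(s)\ge\int_\Om w\cdot(\hat s-s)+c\|\hat u-u\|_2^2,\qquad s,\hat s\in\A .
\ee
Thus $\E$ is weakly lower semicontinuous, and weak convergence together with convergence of the energies implies strong convergence in $L^2$.

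For $z\in\R^{N+1}$, let $e^*(z,x)=\max_{a\in\Delta}(z\cdot a-e(a,x))$, and let $S(z,x)=\nabla_ze^*(z,x)$ be the maximizer. It is characterized by $(z-q(S,x))\cdot(b-S)\le0$ for all $b\in\Delta$. Hence $S$ is Lipschitz, and
\be\label{eq:KKT}
z_i=q_i(S(z,x),x)+e^*(z,x)\qquad\text{whenever }S_i(z,x)>0 .
\ee
If $z=q(a,x)+P\one$, then $S(z,x)=a$ and $e^*(z,x)=P$. Finally, let $z$ be a function on $\Om$, and put $u=S(z,\cdot)$ and $P=e^*(z,\cdot)$. Using $u(x)$ as a competitor at $y$ gives
\be\label{eq:P}
P(y)-P(x)\ge u(x)\cdot(z(y)-z(x))-C|x-y| .
\ee

\begin{lem}\label{lem:adm}
Let $h=w+P\one$ be admissible for $u$ with modulus $g$, and let $R=|x-y|(g(x)+g(y))$. Then $P\in H^1(\Om)$, $|\nabla P|\le C+\sum_iu_i|\nabla h_i|$, and $w$ is admissible with modulus $Cg$. Moreover, for $x,y$ outside a null set,
\be\label{eq:holder}
|u(x)-u(y)|+|w(x)-w(y)|\le CR^{2/3},
\ee
\be\label{eq:nondeg}
|u(x)-u(y)|\le C\delta^{-1/2}R\qquad\text{if }\max(u_j(x),u_j(y))\ge\delta>0\text{ for all }j .
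\ee
\end{lem}

\begin{proof}
By \eqref{eq:P} and \eqref{eq:two}, $P(x)-P(y)\le CR$, and $x,y$ can be exchanged. Hence $P\in H^1$ and $w$ is admissible. At points of approximate differentiability, \eqref{eq:P} gives $|\nabla P-\sum_iu_i\nabla h_i|\le C$.

Write $[f]=f(x)-f(y)$. By \eqref{eq:q},
\be\label{eq:mon}
\varpi_\star|[u]|^2\le[u]\cdot[w]+C|x-y|\,|[u]| .
\ee
Under the condition in \eqref{eq:nondeg} we have $|[w]|\le C\delta^{-1/2}R$, and \eqref{eq:nondeg} follows. In general,
$$
|[u_i]|\,|[w_i]|\le|[u]|^{1/2}\max(u_i(x),u_i(y))^{1/2}|[w_i]|\le C|[u]|^{1/2}R,
$$
so \eqref{eq:mon} gives $|[u]|^{3/2}\le CR$. Since $|[w]|\le C|[u]|+C|x-y|$ and $g\ge1$, we obtain \eqref{eq:holder}.
\end{proof}

\subsection{Duality and energy estimates}
Put $c_i=\mu_i\dd_\tau^2/(2\tau)$ and $Q_if(y)=\min_{x\in\Ob}(f(x)+c_i(x,y))$. As in \cite{MRS,CGM}, the pressures come from Kantorovich duality; compare also \cite{JKT}.

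\begin{prop}\label{prop:step}
Problem \eqref{eq:JKO} has a unique solution. There are a Lipschitz map $z^n:\Ob\to\R^{N+1}$ and optimal plans $\theta_i^n$, with marginals $s_i^n(x)dx$ and $s_i^{n-1}(y)dy$, such that $u^n=S(z^n,\cdot)$ and
\be\label{eq:supp}
z_i^n(x)+c_i(x,y)=Q_iz_i^n(y)\qquad\text{on }\operatorname{supp}\theta_i^n .
\ee
Moreover,
\be\label{eq:grad}
\sum_i\int_\Om s_i^n|\nabla z_i^n|^2\le\frac C{\tau^2}W^2(s^n,s^{n-1}),
\ee
\be\label{eq:step}
\E(s^{n-1})-\E(s^n)\ge\frac{W^2(s^n,s^{n-1})}{2\tau}+\sum_i\int_\Om s_i^{n-1}(z_i^n-Q_iz_i^n).
\ee
\end{prop}

\begin{proof}
Let $\Theta$ be the weakly compact convex set of families $(\theta_i)$ of nonnegative measures on $\Ob\times\Ob$ with second marginals $s_i^{n-1}$. For $\theta\in\Theta$ and $z\in C(\Ob)^{N+1}$, set
$$
\mathcal L(\theta,z)=\sum_i\int(c_i(x,y)+z_i(x))\,d\theta_i-\int_\Om\omega\,e^*(z,\cdot).
$$
Then $\mathcal J(z):=\min_\theta\mathcal L(\theta,z)=\sum_i\int s_i^{n-1}Q_iz_i-\int\omega e^*(z,\cdot)$.

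The functional $\mathcal J$ attains its maximum. Indeed, replacing $z_i$ by $\max_y(Q_iz_i(y)-c_i(\cdot,y))$ does not increase $z_i$ and does not decrease $Q_iz_i$. As $e^*$ is nondecreasing in $z$, we may restrict to $C/\tau$-Lipschitz maps. Adding a multiple of $\one$ leaves $\mathcal J$ unchanged, so we may also assume $\max_iz_i(x_0)=0$ at a fixed point $x_0$. Then $\mathcal J(z)\le\sum_im_iz_i(x_0)+C/\tau$. Maximizing sequences are therefore bounded, and the Arzel\`a--Ascoli theorem applies.

By the minimax theorem, $\mathcal L$ has a saddle point $(\theta,z)$ with $z$ Lipschitz. Minimality in $\theta$ gives \eqref{eq:supp}. Maximality in $z$ shows that the first marginal of $\theta_i$ is $s_i=\omega S_i(z,\cdot)$, so $s\in\A$. If $\hat s\in\A$ and $\hat\theta$ consists of optimal plans between $\hat s$ and $s^{n-1}$, then
$$
\frac{W^2(\hat s,s^{n-1})}{2\tau}+\E(\hat s)\ge\mathcal L(\hat\theta,z)\ge\mathcal L(\theta,z)=\sum_i\int c_i\,d\theta_i+\E(s).
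$$
Hence $s$ is a minimizer and the plans $\theta_i$ are optimal. The minimizer is unique by strict convexity.

For $(x,y)\in\operatorname{supp}\theta_i$ and $x'\in\Ob$, relation \eqref{eq:supp} yields
$$
z_i(x')-z_i(x)\ge c_i(x,y)-c_i(x',y)\ge-\frac{\mu_i}\tau\dd_\tau(x,x')\big(\dd_\tau(x,y)+\dd_\tau(x,x')\big).
$$
So $|\nabla z_i(x)|\le C\dd_\tau(x,y)/\tau$ for $\theta_i$-a.e. $(x,y)$, which gives \eqref{eq:grad}. Finally, by the definition of $e^*$,
$$
\E(s^{n-1})-\E(s^n)\ge\int_\Om z\cdot(s^{n-1}-s^n)=\sum_i\int(z_i(y)-z_i(x))\,d\theta_i,
$$
and \eqref{eq:step} follows from \eqref{eq:supp}.
\end{proof}

Since $z_i^n\ge Q_iz_i^n$, summing \eqref{eq:step} gives
\be\label{eq:total}
\sum_{n\ge1}\frac{W^2(s^n,s^{n-1})}\tau\le C .
\ee

\subsection{The two-point estimate}
In this subsection $z:\Ob\to\R^{N+1}$ is any Lipschitz map, and
\be\label{eq:G}
u=S(z,\cdot),\qquad P=e^*(z,\cdot),\qquad G=1+\sum_j\sqrt{u_j}\,|\nabla z_j| .
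\ee
By \eqref{eq:P}, $|\nabla P|\le CG$. The function $G$ does not control $\nabla u$, because a phase with tiny saturation may oscillate and drag the others along. The following cut-off functions do not see such oscillations.

\begin{lem}\label{lem:cut}
There are $c_0\in(0,1)$ and $C$ with the following property. For all $a\in\Delta$ and $\delta\in(0,1]$, there is a Lipschitz function $\phi:\Delta\times\Ob\to[0,1]$ such that
$$
\phi(a',x)=1\ \text{ if }|a'-a|\le c_0\delta,\qquad\phi(a',x)=0\ \text{ if }|a'-a|\ge\delta,
$$
and $|\nabla[\phi(u,\cdot)]|\le C\delta^{-3/2}G$ a.e., for every Lipschitz $z$.
\end{lem}

\begin{proof}
Fix $\sigma\in(0,1/2]$ with $8\sigma^2\varpi^\star\le\varpi_\star$, and let $r_k=(\sigma/(4N))^k\delta/(2N+2)$. One of the $N+2$ intervals $[2r_{k+1},2r_k)$, $0\le k\le N+1$, contains no coordinate of $a$. Let $r=r_k$ for this $k$, so that $c\delta\le r\le\delta/2$. Set to zero the coordinates of $a$ that are smaller than $2r$, and add their sum to a largest coordinate. This produces $b\in\Delta$ with
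$$
|b-a|\le4Nr_{k+1}=\sigma r,\qquad b_j\in\{0\}\cup[2r,1]\quad\text{for all }j .
$$
Define
$$
\phi(a',x)=\min\Big\{1,\Big(2-\frac{4D(b|a',x)}{\varpi_\star r^2}\Big)_+\Big\}.
$$
By \eqref{eq:conv}, $\phi=0$ if $|a'-b|\ge r$, and $\phi=1$ if $|a'-b|\le2\sigma r$. This gives the first two properties.

It remains to bound the gradient on the open set $O=\{|u-b|<r\}$. There, $u_j>r$ if $b_j>0$, and $u_j<r$ if $b_j=0$. In both cases
\be\label{eq:sqrt}
|u_j-b_j|\le\sqrt{ru_j}.
\ee
By \eqref{eq:q} and \eqref{eq:KKT}, $D(b|u,\cdot)$ coincides on $O$ with $F=e(b,\cdot)+P-b\cdot z$. For $y\in O$,
$$
F(y')\ge e(b,y')-e(u(y),y')+(u(y)-b)\cdot z(y'),
$$
with equality at $y'=y$. The function $e(b,\cdot)-e(u(y),\cdot)$ is $Cr$-Lipschitz, because $q$ is Lipschitz in $x$. Hence $|\nabla F-\sum_j(u_j-b_j)\nabla z_j|\le Cr$ a.e. in $O$. By \eqref{eq:sqrt}, $|\nabla F|\le C\sqrt r\,G$, which is the claim.
\end{proof}

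\begin{prop}\label{prop:two}
The map $w=q(u,\cdot)$ is admissible for $u$ with modulus $C\,MG$.
\end{prop}

\begin{proof}
Fix $x,y\in\Om$ and let $R=|x-y|(MG(x)+MG(y))$. Note that $MG\ge1$ in $\Om$. If $u(x)\ne u(y)$, apply Lemma \ref{lem:cut} with $a=u(x)$ and $\delta=|u(x)-u(y)|/2$. The function $\phi(u,\cdot)$ equals $1$ at $x$ and $0$ at $y$, so \eqref{eq:max} gives
\be\label{eq:32}
|u(x)-u(y)|^{3/2}\le CR .
\ee
Now suppose $u_i(x)>0$, and take $a=u(x)$, $\delta=u_i(x)/2$. We shall use
\be\label{eq:wlip}
|w_i(x)-w_i(y)|\le C|u(x)-u(y)|+C|x-y| .
\ee
If $|u(x)-u(y)|>c_0\delta$, then \eqref{eq:32} and \eqref{eq:wlip} give $\sqrt\delta\,|w_i(x)-w_i(y)|\le CR$. Otherwise consider the Lipschitz function
$$
f=\phi(u,\cdot)\min\{|w_i-w_i(x)|,\delta\}.
$$
On the open set where $\phi(u,\cdot)>0$ we have $u_i>\delta$, so $w_i=z_i-P$ and $|\nabla w_i|\le C\delta^{-1/2}G$. Thus $|\nabla f|\le C\delta^{-1/2}G$ a.e. in $\Om$. Since $f(x)=0$, \eqref{eq:max} gives
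$$
f(y)=\min\{|w_i(y)-w_i(x)|,\delta\}\le C\delta^{-1/2}R .
$$
By \eqref{eq:wlip}, $|w_i(y)-w_i(x)|\le Cf(y)+C|x-y|$, and the proof is complete.
\end{proof}

\section{A chain rule for the energy}\label{sec:chain}

The difficulty is that \eqref{eq:two} carries the weight $u_i$, while the energy has to be compared with that of a state $\hat u$ for which $\hat u_i$ may be much larger. Where this happens we use \eqref{eq:holder}. The exponent $2/3$ is exactly what the quadratic term in \eqref{eq:Econv} can absorb.

\begin{lem}\label{lem:slope}
Let $s\in\A$ and assume that $w=q(u,\cdot)$ is admissible with modulus $g$.
\begin{enumerate}[\rm(a)]
\item For all $\hat s\in\A$, $\ \E(\hat s)\ge\E(s)-C\|g\|_2\Wr(s,\hat s)$.
\item For every $\eps>0$ there is a Lipschitz map $f$ with $\sum_i\int s_i|\nabla f_i-\nabla w_i|^2\le\eps$ such that, whenever $\hat s\in\A$ and $\Wr(s,\hat s)$ is small enough,
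$$
\E(\hat s)-\E(s)\ge\int_\Om f\cdot(\hat s-s)-\eps\Wr(s,\hat s).
$$
\end{enumerate}
\end{lem}

\begin{proof}
Write $\ell=\Wr(s,\hat s)$ and fix $i$. Let $\theta$ be a plan with marginals $s_i(x)dx$ and $\hat s_i(y)dy$, optimal for the Euclidean cost. Both marginals are absolutely continuous, so \eqref{eq:two} and \eqref{eq:holder} hold $\theta$-a.e. Put $\gamma=g/\sqrt{u_i}\in[1,\infty]$. For $\Lambda\ge1$, let
$$
B=\{g>\Lambda\},\qquad B_1=B\cap\{\hat u_i\le2u_i\},\qquad B_2=B\setminus B_1 .
$$
We claim that $\theta$-a.e.
\be\label{eq:split}
|w_i(y)-w_i(x)|\le2\Lambda|x-y|\gamma(x)+\rho(x,y),
\ee
where
$$
\rho(x,y)=2|x-y|\gamma(y)\one_{B_1}(y)+C\big(|x-y|g(y)\big)^{2/3}\one_{B_2}(y).
$$
If $g(y)\le\Lambda g(x)$, this follows from \eqref{eq:two}. Otherwise $y\in B$ and $g(x)\le g(y)$. We then use \eqref{eq:two} with $x$ and $y$ exchanged if $y\in B_1$, and \eqref{eq:holder} if $y\in B_2$.

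By the definition of $B_1$, and because $\hat u_i\le2|\hat u_i-u_i|$ on $B_2$,
$$
\int\gamma(y)^2\one_{B_1}(y)\,d\theta\le2\|g\one_B\|_2^2,\qquad
\int g(y)\one_{B_2}(y)\,d\theta\le2\|g\one_B\|_2\|\hat u-u\|_2 .
$$
With $c$ as in \eqref{eq:Econv}, the inequalities of H\"older and Young give
\be\label{eq:rho}
\begin{aligned}
\int\rho\,d\theta&\le C\ell\|g\one_B\|_2+C\big(\ell\|g\one_B\|_2\big)^{2/3}\|\hat u-u\|_2^{2/3}\\
&\le C\ell\|g\one_B\|_2+\frac c{N+1}\|\hat u-u\|_2^2 .
\end{aligned}
\ee
We have $\int w_i(\hat s_i-s_i)=\int(w_i(y)-w_i(x))\,d\theta$ and $\int\gamma(x)^2d\theta\le\|g\|_2^2$. So (a) follows from \eqref{eq:Econv}, \eqref{eq:split} and \eqref{eq:rho} with $\Lambda=1$.

For (b), let $A=\{\gamma\le L\}$, and let $f_i$ be a $2L$-Lipschitz function equal to $w_i$ a.e. on $A$. Then
$$
L^2\int_{A^c}s_i\le\int_{\{L<\gamma<\infty\}}\gamma^2s_i\le\eta_L:=\int_{\{L<\gamma<\infty\}}g^2,
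$$
and $\eta_L\to0$ as $L\to\infty$. In particular $\int s_i|\nabla f_i-\nabla w_i|^2\le C\eta_L$.

The increment of $w_i-f_i$ between $x$ and $y$ vanishes outside $Z=(A\times A)^c$. By \eqref{eq:split}, its absolute value is at most $2\Lambda|x-y|(\gamma(x)+L)\one_Z+\rho$. Distinguishing the cases $x\notin A$ and $x\in A$, we find
$$
\int_Z(\gamma(x)+L)^2d\theta\le4\eta_L+4L^2\int_{A^c}\hat s_i\le8\eta_L+o(1)\qquad\text{as }\ell\to0 .
$$
Here we used that $\hat s\rightharpoonup s$ in $L^2$ as $\ell\to0$, the densities being bounded. Consequently
$$
\Big|\int_\Om(w_i-f_i)(\hat s_i-s_i)\Big|\le C\ell\big(\Lambda\sqrt{\eta_L}+\|g\one_B\|_2+o(1)\big)+\frac c{N+1}\|\hat u-u\|_2^2 .
$$
Choose first $\Lambda$ and then $L$ large, sum over $i$, and use \eqref{eq:Econv}.
\end{proof}

\begin{prop}\label{prop:chain}
Let $s,h,g,v$ be as in Definition \ref{def:sol}, without condition {\rm(iii)}. Then $s\in C([0,T];L^2(\Om))^{N+1}$, the function $t\mapsto\E(s(t))$ is absolutely continuous on $[0,T]$, and
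$$
\frac d{dt}\E(s(t))=\sum_i\int_\Om s_iv_i\cdot\nabla h_i\qquad\text{for a.e. }t .
$$
\end{prop}

\begin{proof}
Let $V(t)^2=\sum_i\int s_i|v_i|^2$. After extension by zero, \eqref{eq:CE} is a continuity equation in $\R^d$. By \cite[Theorem 8.3.1]{AGS},
$$
\Wr(s(t),s(t'))\le\int_t^{t'}V\qquad\text{for }t\le t' .
$$
By Lemmas \ref{lem:adm} and \ref{lem:slope}(a), the global slope $\sup_{\hat s\ne s(t)}(\E(s(t))-\E(\hat s))_+/\Wr(s(t),\hat s)$ is at most $C\|g(t)\|_2$ for a.e. $t$. The global slope of a lower semicontinuous functional is a strong upper gradient \cite[Theorem 1.2.5]{AGS}. This means here that
$$
|\E(s(t'))-\E(s(t))|\le C\int_t^{t'}\|g\|_2V\qquad\text{for all }t\le t' .
$$
So $\E(s(\cdot))$ is absolutely continuous. As $s$ is weakly continuous, \eqref{eq:Econv} shows that it is strongly continuous.

Let $t$ be a time at which $h(t)$ is admissible and $\E(s(\cdot))$ is differentiable. Assume also that $t$ is a Lebesgue point of $V$ and of the $L^2(\Om)$-valued maps $s_iv_i$. Apply Lemma \ref{lem:slope}(b) to $s(t)$ and $\hat s=s(t\pm r)$, divide by $r$, and let $r\downarrow0$. By \eqref{eq:CE},
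$$
\Big|\frac d{dt}\E(s(t))-\sum_i\int_\Om s_iv_i\cdot\nabla f_i\Big|\le\eps V(t).
$$
As $\eps\to0$, the derivative is found to be $\sum_i\int s_iv_i\cdot\nabla w_i$. Finally, $\sum_is_i=\omega$ and \eqref{eq:CE} imply $\sum_i\int s_iv_i\cdot\nabla\varphi=0$ at time $t$ for all $\varphi\in H^1(\Om)$. Taking $\varphi=P(t)$, we may replace $w$ by $h$.
\end{proof}

\section{Convergence towards a weak solution}\label{sec:conv}

We drop the index $k$ of the time steps and do not relabel subsequences. Let $P^n,G^n$ be given by \eqref{eq:G} with $z=z^n$. Adding a multiple of $\one$ to $z^n$, we assume $\int_\Om P^n=0$. Define the fluxes $J_i^n$ by
$$
\int_\Om\zeta\cdot J_i^n=\int\zeta(y)\cdot\frac{x-y}\tau\,d\theta_i^n(x,y)
$$
for bounded Borel vector fields $\zeta$. A superscript $\tau$ denotes piecewise constant interpolation. We also set $\check s^\tau(t)=s^{n-1}$ for $(n-1)\tau<t\le n\tau$.

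\subsection{Time integrated estimates and compactness}
Since $s_i^{n-1}\le1$, we have $\|J_i^n\|_2\le CW(s^n,s^{n-1})/\tau$. Together with \eqref{eq:grad}, \eqref{eq:total} and the Poincar\'e inequality, this gives
\be\label{eq:bounds}
\|G^\tau\|_{L^2(Q)}+\|P^\tau\|_{L^2(H^1)}+\sum_i\|J_i^\tau\|_{L^2(\Om\times\R_+)}\le C .
\ee

\begin{lem}\label{lem:comp}
Along a subsequence, there is a curve $s:[0,T]\to\A$ such that $s^\tau(t_\tau)\rightharpoonup s(t)$ in $L^2(\Om)$ whenever $t_\tau\to t$, and $s^\tau,\check s^\tau\to s$ in $L^2(Q)$ and a.e. Moreover, $P^\tau\rightharpoonup P$ in $L^2(H^1)$ and $J_i^\tau\rightharpoonup J_i$ in $L^2(Q)$. The map $h=q(u,\cdot)+P\one$ satisfies Definition \ref{def:sol}{\rm(i)}, and \eqref{eq:CE} holds with $J_i$ in place of $s_iv_i$.
\end{lem}

\begin{proof}
By \eqref{eq:total}, $\Wr(s^\tau(t),s^\tau(t'))\le C(|t-t'|+\tau)^{1/2}$. The densities are bounded, so the first claim follows from the refined Arzel\`a--Ascoli theorem \cite[Proposition 3.3.1]{AGS}. Then $u^\tau(t)\rightharpoonup u(t)$ for every $t$, and spatial mollifications of $u^\tau$ converge strongly in $L^2(Q)$.

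By Proposition \ref{prop:two}, $w^\tau(t)$ is admissible with modulus $g^\tau(t)=C\,MG^\tau(t)$, and $g^\tau$ is bounded in $L^2(Q)$. By \eqref{eq:holder},
$$
\int_0^T\!\!\int_{\Om\cap(\Om-\xi)}|u^\tau(x+\xi,t)-u^\tau(x,t)|^3\,dx\,dt\le C|\xi|^2 .
$$
The mollifications therefore approximate $u^\tau$ uniformly in $\tau$. Hence $u^\tau\to u$ in $L^2(Q)$ and, along a subsequence, a.e. The same follows for the time translates $\check s^\tau$. The weak convergences come from \eqref{eq:bounds}.

By Mazur's lemma, suitable convex combinations of the tails of $(g^\tau)$ converge a.e. to some $g\in L^2(Q)$. The left-hand side of \eqref{eq:two} for $(u^\tau,w^\tau)$ converges pointwise outside a null set. So $w(t)$ is admissible with modulus $g(t)$ for a.e. $t$. By \eqref{eq:max}, $h(t)$ is admissible with modulus $g(t)+CM|\nabla P(t)|$.

For $\varphi\in C_c^\infty(\R^d)$, Taylor's formula gives
$$
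\Big|\int_\Om\varphi(s_i^n-s_i^{n-1})-\tau\int_\Om J_i^n\cdot\nabla\varphi\Big|\le C\|D^2\varphi\|_\infty W^2(s^n,s^{n-1}).
$$
We sum over $n$, use \eqref{eq:total}, and pass to the limit. The identity extends to $\varphi\in H^1(\Om)$ by density.
\end{proof}

\subsection{Lower bounds on the dissipation}
For $t\in((n-1)\tau,n\tau]$, put
$$
\mathcal K_i^\tau(t)=\frac{W_i^2(s_i^n,s_i^{n-1})}{2\tau^2},\qquad\mathcal R_i^\tau(\cdot,t)=\frac{z_i^n-Q_iz_i^n}\tau\ge0 .
$$
Summing \eqref{eq:step}, we get
\be\label{eq:EDItau}
\E(s^\tau(t))+\sum_i\int_0^t\Big(\mathcal K_i^\tau+\int_\Om\check s_i^\tau\mathcal R_i^\tau\Big)\le\E(s^0).
\ee

\begin{lem}\label{lem:liminf}
One has $J_i=s_iv_i$ for some vector field $v_i$. For all $t\in[0,T]$,
\begin{align}
\liminf_{\tau\to0}\int_0^t\mathcal K_i^\tau&\ge\int_0^t\!\!\int_\Om\frac{\mu_i}2s_i\|v_i\|_x^2,\label{eq:lim1}\\
\liminf_{\tau\to0}\int_0^t\!\!\int_\Om\check s_i^\tau\mathcal R_i^\tau&\ge\int_0^t\!\!\int_\Om\frac{s_i}{2\mu_i}\|\nabla h_i\|_{x,*}^2 .\label{eq:lim2}
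\end{align}
\end{lem}

\begin{proof}
Let
$$
H^\tau(y,\zeta)=\max_{x\in\Ob}\Big(\zeta\cdot\frac{x-y}\tau-\frac{\mu_i\dd_\tau(x,y)^2}{2\tau^2}\Big).
$$
Only points with $|x-y|\le C\tau|\zeta|$ matter in this maximum. By \eqref{eq:dtau}, $0\le H^\tau\le C|\zeta|^2$, and $H^\tau(y,\zeta)\to\|\zeta\|_{y,*}^2/(2\mu_i)$ for a.e. $y$ and all $\zeta$. For a bounded Borel field $\zeta$ on $Q$, the definition of $J_i^\tau$ gives
$$
\int_0^t\!\!\int_\Om\big(\zeta\cdot J_i^\tau-\check s_i^\tau H^\tau(y,\zeta)\big)\le\int_0^t\mathcal K_i^\tau .
$$
Let $\tau\to0$ and take the supremum over $\zeta$. This shows that $J_i=0$ a.e. on $\{s_i=0\}$, and proves \eqref{eq:lim1}.

For \eqref{eq:lim2}, fix $\xi\in\R^d$ and $a\in\Delta$ with $a_i>0$. Let $\delta=a_i/2$, let $\phi$ be given by Lemma \ref{lem:cut}, and set
$$
f^\tau=P^\tau+\phi(u^\tau,\cdot)\,w_i^\tau,\qquad O_a=\{(y,t')\in\Om\times(0,t):|u-a|<c_0\delta\}.
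$$
As in the proof of Proposition \ref{prop:two}, $|\nabla f^\tau|\le C(\delta)G^\tau$. Hence $f^\tau$ converges weakly in $L^2(H^1)$ to $f=P+\phi(u,\cdot)w_i$, and $f=h_i$ on $O_a$. The difference quotients
$$
\partial_\xi^\tau f^\tau(y)=\frac{f^\tau(y+\tau\xi)-f^\tau(y)}\tau\,\one_{\{[y,y+\tau\xi]\subset\Om\}}
$$
therefore converge weakly in $L^2(Q)$ to $\xi\cdot\nabla f$.

Let $A\subset O_a$ be measurable. Let $A^\tau$ be the set of points of $A$ such that $[y,y+\tau\xi]\subset\Om$ and $|u^\tau-a|\le c_0\delta$ at both ends of this segment. The strong convergence of $u^\tau$ gives $|A\setminus A^\tau|\to0$. At both ends, $f^\tau=z_i^\tau$ by \eqref{eq:KKT}. Using $y+\tau\xi$ as a competitor in $Q_i$, we obtain
$$
\mathcal R_i^\tau\ge-\partial_\xi^\tau f^\tau-\frac{\mu_i\dd_\tau(y,y+\tau\xi)^2}{2\tau^2}\qquad\text{on }A^\tau .
$$
Since $\mathcal R_i^\tau\ge0$ and $\check s_i^\tau\one_{A^\tau}\to s_i\one_A$ in $L^2(Q)$,
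$$
\liminf_{\tau\to0}\iint_A\check s_i^\tau\mathcal R_i^\tau\ge\iint_As_i\Big(-\xi\cdot\nabla h_i-\frac{\mu_i}2\|\xi\|_y^2\Big).
$$
These inequalities can be added over finitely many disjoint sets $A$, each with its own $a$ and $\xi$. Countably many sets $O_a$ cover $\{s_i>0\}\cap(\Om\times(0,t))$. Taking the supremum gives \eqref{eq:lim2}.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let
$$
\mathcal D=\sum_i\int_\Om s_i\Big(\frac{\mu_i}2\|v_i\|_x^2+\frac1{2\mu_i}\|\nabla h_i\|_{x,*}^2\Big).
$$
Lemmas \ref{lem:comp} and \ref{lem:liminf} allow us to apply Proposition \ref{prop:chain}. For every $t$, we use in turn lower semicontinuity, \eqref{eq:EDItau} with Lemma \ref{lem:liminf}, the Fenchel--Young inequality, and the chain rule:
\begin{align*}
\E(s(t))\le\limsup_{\tau\to0}\E(s^\tau(t))&\le\E(s^0)-\int_0^t\mathcal D\\
&\le\E(s^0)+\sum_i\int_0^t\!\!\int_\Om s_iv_i\cdot\nabla h_i=\E(s(t)).
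\end{align*}
All these inequalities are thus equalities. So \eqref{eq:law} holds, $s$ is a weak solution, and $\E(s^\tau(t))\to\E(s(t))$ for all $t$.

The discrete energies are nonincreasing in time and their limit is continuous, so they converge uniformly. If $t_\tau\to t$, then Lemma \ref{lem:comp} and \eqref{eq:Econv} give $s^\tau(t_\tau)\to s(t)$ in $L^2(\Om)$. As $s$ is continuous, the convergence is uniform on $[0,T]$.

For any weak solution, \eqref{eq:law} implies $-v_i\cdot\nabla h_i=\mu_i\|v_i\|_x^2=\|\nabla h_i\|_{x,*}^2/\mu_i$ on $\{s_i>0\}$. Continuity in time and \eqref{eq:EI} then follow from Proposition \ref{prop:chain}.
\end{proof}

\section{Necessity of the condition on the permeability}\label{sec:nec}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Theorem \ref{thm:main} gives (a)$\Rightarrow$(b)$\Rightarrow$(c), and the last two assertions are proved in Appendix \ref{app}. It remains to show that (c) implies (a). Let $\|\cdot\|_{x,*}$ be the norm dual to $\|\cdot\|_x^\dd$. By Proposition \ref{prop:norm}(i),
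$$
B(x,\zeta):=\|\zeta\|_{x,*}^2-\K(x)\zeta\cdot\zeta\ge0 ,
$$
and (a) means that $B$ vanishes.

\smallskip
\emph{Step 1: the initial rate of dissipation.}
Let $u^0$ be Lipschitz, with all coordinates bounded away from zero. Set
\be\label{eq:D0}
\mathcal D_0=\min\Big\{\sum_i\int_\Om\frac{s_i^0}{\mu_i}\K\nabla h_i^0\cdot\nabla h_i^0\ :\ h^0=w^0+P^0\one,\ P^0\in H^1(\Om)\Big\}.
\ee
Suppose that a limit $s$ of the scheme is a Darcy solution. We show that some minimizer in \eqref{eq:D0} satisfies
\be\label{eq:B0}
B(x,\nabla h_i^0)=0\qquad\text{a.e., for all }i .
\ee

Let $v_i$ be the Darcy speeds and let $h^0$ be a minimizer. By \eqref{eq:Econv}, \eqref{eq:CE}, Young's inequality and \eqref{eq:EI},
\begin{align*}
\E(s^0)-\E(s(t))&\le-\sum_i\int_0^t\!\!\int_\Om s_iv_i\cdot\nabla h_i^0\\
&\le\frac12\big(\E(s^0)-\E(s(t))\big)+\frac12\sum_i\int_0^t\!\!\int_\Om\frac{s_i}{\mu_i}\K\nabla h_i^0\cdot\nabla h_i^0 .
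\end{align*}
Hence $\E(s^0)-\E(s(t))\le t\mathcal D_0+o(t)$. By Theorem \ref{thm:main}, $s$ is also a weak solution for $\|\cdot\|_x^\dd$, with some potential $h$. The corresponding identity \eqref{eq:EI} yields times $t_k\downarrow0$ such that $h^k=h(t_k)=w^k+P^k\one$ is admissible for $u^k=u(t_k)$, and
\be\label{eq:Dk}
\limsup_{k\to\infty}\sum_i\int_\Om\frac{s_i^k}{\mu_i}\|\nabla h_i^k\|_{x,*}^2\le\mathcal D_0 .
\ee
By Lemma \ref{lem:adm}, after subtracting constants and extracting, $P^k\rightharpoonup\bar P$ in $H^1$.

Choose a Lipschitz function $\psi:\Delta\to[0,1]$ that equals $1$ near the closure of the range of $u^0$ and vanishes where $\min_ja_j\le\delta$, for some $\delta>0$. By \eqref{eq:nondeg}, $F^k=\psi(u^k)w^k$ belongs to $H^1$. Its gradient vanishes a.e. where $\psi(u^k)=0$. Elsewhere all $u_j^k$ exceed $\delta$, and $F^k$ is a fixed Lipschitz function of $(h^k,x)$ because $u^k=S(h^k,\cdot)$. So $F^k$ is bounded in $H^1$ by \eqref{eq:Dk}. Since $u^k\to u^0$ in $L^2$, we get $F^k\rightharpoonup w^0$ in $H^1$.

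On $O_k=\{\psi(u^k)=1\}$ we have $h^k=F^k+P^k\one$, and $|\Om\setminus O_k|\to0$. With $\bar h=w^0+\bar P\one$, it follows that $(s_i^k)^{1/2}\one_{O_k}\nabla h_i^k\rightharpoonup(s_i^0)^{1/2}\nabla\bar h_i$ in $L^2$. Therefore
$$
\sum_i\int_\Om\frac{s_i^0}{\mu_i}\|\nabla\bar h_i\|_{x,*}^2\le\mathcal D_0 .
$$
As $B\ge0$, the map $\bar h$ is a minimizer in \eqref{eq:D0} and satisfies \eqref{eq:B0}.

\smallskip
\emph{Step 2: choice of the datum.}
If (a) fails, there is $\zeta\in\R^d$ with $\beta=\int_\Om B(x,\zeta)\,dx>0$. Take $a\in\Delta$ with positive coordinates and $a_1=\eta$. Let $\mathbf e_1\in\R^{N+1}$ be the unit vector of phase $1$, and set
$$
z=q(a,\cdot)+k^{-1/2}\sin(k\zeta\cdot x)\,\mathbf e_1,\qquad u^0=S(z,\cdot).
$$
Then $u^0$ is Lipschitz and $|u^0-a|\le Ck^{-1/2}$. For large $k$, its coordinates are bounded away from zero and $u_1^0\le2\eta$. By \eqref{eq:KKT}, $z$ is a competitor in \eqref{eq:D0}, so $\mathcal D_0\le C(1+\eta k)$.

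Any minimizer has the form $h^0=z+\tilde P\one$, and
$$
\|\nabla\tilde P\|_2^2\le2\sum_i\int_\Om u_i^0\big(|\nabla h_i^0|^2+|\nabla z_i|^2\big)\le C(1+\eta k).
$$
Thus $k^{-1/2}\nabla h_1^0$ is within $C(\eta^{1/2}+k^{-1/2})$ of $\zeta\cos(k\zeta\cdot x)$ in $L^2$. The function $B(x,\cdot)$ is even and $2$-homogeneous, and $|B(x,\zeta')-B(x,\zeta'')|\le C(|\zeta'|+|\zeta''|)|\zeta'-\zeta''|$. By the Riemann--Lebesgue lemma,
$$
\liminf_{k\to\infty}\frac1k\int_\Om B(x,\nabla h_1^0)\,dx\ge\frac\beta2-C\eta^{1/2}.
$$
For small $\eta$ and large $k$, this rules out \eqref{eq:B0}. For such a datum, no limit of the scheme is a Darcy solution.
\end{proof}

\section{Sobolev regularity of the pressures}\label{sec:H1}

Since $h=q(u,\cdot)+P\one$ with $P\in L^2(H^1)$, it suffices to prove that $u\in L^2(H^1)$. We use the following coercivity. Let $u\in H^1(\Om;\Delta)$ and $w=q(u,\cdot)$. Inequality \eqref{eq:mon} gives, a.e. and for all $\xi$,
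$$
\partial_\xi w\cdot\partial_\xi u\ge\varpi_\star|\partial_\xi u|^2-C|\xi||\partial_\xi u| .
$$
Summing over the eigenvectors of a bounded, uniformly elliptic, symmetric matrix field $\mathbb A$, we get
\be\label{eq:coer}
\sum_i\mathbb A\nabla w_i\cdot\nabla u_i\ge c|\nabla u|^2-C .
\ee

\subsection{Flow interchange over a finite time}
In this subsection we are in the setting of Theorem \ref{thm:H1}(i), and $\tau$ is small.

\begin{lem}\label{lem:metric}
There is a smooth metric $\G$ on $\Ob$, bounded and elliptic uniformly in $\tau$, such that:
\begin{enumerate}[\rm(a)]
\item its distance $\hat\dd$ on $\Ob$ satisfies $e^{-C\tau}\dd_\tau\le\hat\dd\le e^{C\tau}\dd_\tau$;
\item $\partial\Om$ has nonnegative second fundamental form;
\item writing $\omega\,dx=e^{-V}d{\rm vol}_\G$, one has ${\rm Ric}_\G+\nabla_\G^2V\ge-(C/\tau)\G$.
\end{enumerate}
\end{lem}

\begin{proof}
For the original scheme, let $\G_0$ be the mollification at scale $\tau$ of a Lipschitz extension of $\K^{-1}$. For the regularized scheme, let $\G_0=\K_\tau^{-1}$. In both cases $\G_0$ satisfies (a), $|\nabla\G_0|\le C$ on $\partial\Om$, and
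\be\label{eq:G0}
|\nabla\G_0|^2+|\nabla^2\G_0|\le C/\tau\qquad\text{in }\Ob .
\ee
The second fundamental form ${\rm II}_0$ of $\partial\Om$ for $\G_0$ is thus bounded uniformly in $\tau$.

Fix $b\in C^\infty(\Ob)$, positive in $\Om$, with $b=0$ and $\nabla b\neq0$ on $\partial\Om$. Put $\varphi=A\tau e^{-b/\tau}$ and $\G=e^{2\varphi}\G_0$. If $\nu$ is the outer unit normal for $\G_0$, the new second fundamental form is $e^\varphi({\rm II}_0+\partial_\nu\varphi\,\G_0)$, and $\partial_\nu\varphi\ge cA$. So (b) holds for a large $A$ independent of $\tau$. Since $|\varphi|\le C\tau$, $|\nabla\varphi|\le C$ and $|\nabla^2\varphi|\le C/\tau$, the metric $\G$ satisfies (a) and \eqref{eq:G0}. Finally, $V=\frac12\log\det\G-\log\omega$, so (c) follows from \eqref{eq:G0}.
\end{proof}

Let $\T_r$ be the Neumann semigroup generated by $\omega^{-1}\nabla\cdot(\omega\G^{-1}\nabla\,\cdot)$. It is Markov and symmetric in $L^2(\omega\,dx)$. Let $\Hh(f)=\int\omega f\log f$, and let $\hat W$ be the Wasserstein distance for $\hat\dd$.

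By (b) and (c), $(\Ob,\hat\dd,\omega\,dx)$ is an ${\rm RCD}(\lambda,\infty)$ space with $\lambda=-C/\tau$ \cite[Corollary 2.5]{Han}. Its heat flow therefore satisfies the evolution variational inequality \cite[Theorem 5.1]{AGS14b}: for bounded $f,f'\ge0$ with $\int\omega f=\int\omega f'$ and a.e. $r>0$,
\be\label{eq:EVI}
\frac12\frac d{dr}\hat W^2(\omega\T_rf,\omega f')+\frac\lambda2\hat W^2(\omega\T_rf,\omega f')\le\Hh(f')-\Hh(\T_rf).
\ee

\begin{proof}[Proof of Theorem \ref{thm:H1}{\rm(i)}]
Set
$$
\tilde u^n=\T_{\tau^2}u^n,\qquad Y_n=\frac1{\tau^2}\int_0^{\tau^2}\|\nabla\T_ru^n\|_2^2\,dr<\infty .
$$
Then $\tilde s^n=\omega\tilde u^n$ belongs to $\A$. For $r\le\tau^2$ we have $\Hh(\T_ru_i^n)\ge\Hh(\tilde u_i^n)$. Integrate \eqref{eq:EVI} over $(0,\tau^2)$ with the factor $e^{\lambda r}$, and use $|\lambda|\tau^2\le C\tau$ and Lemma \ref{lem:metric}(a). This gives
$$
W^2(\tilde s^n,s^{n-1})\le(1+C\tau)W^2(s^n,s^{n-1})+\alpha\tau^2\sum_i\mu_i\big(\Hh(u_i^{n-1})-\Hh(\tilde u_i^n)\big),
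$$
where $\alpha\in(0,C]$ depends on $\tau$ but not on $n$. By \eqref{eq:coer},
$$
\E(s^n)-\E(\tilde s^n)=\int_0^{\tau^2}\!\!\sum_i\int_\Om\omega\,\G^{-1}\nabla[q_i(\T_ru^n,\cdot)]\cdot\nabla\T_ru_i^n\,dx\,dr\ge c\tau^2Y_n-C\tau^2 .
$$
Using $\tilde s^n$ as a competitor in \eqref{eq:JKO} and dividing by $\tau$, we obtain
\be\label{eq:Y}
c\tau Y_n\le C\tau+C\frac{W^2(s^n,s^{n-1})}\tau+\frac\alpha2\sum_i\mu_i\big(\Hh(u_i^{n-1})-\Hh(\tilde u_i^n)\big).
\ee

To make the last term telescope, we compare $\Hh(\tilde u_i^n)$ with $\Hh(u_i^n)$. Let $m$ be a probability measure and $f\ge0$ a bounded function with mean $\bar f>0$. Jensen's inequality and $\log(1+y^2)\le y$ for $y\ge0$ give
$$
\int f\log\frac f{\bar f}\,dm\le\bar f\log\Big(1+\frac{{\rm Var}_mf}{\bar f^2}\Big)\le({\rm Var}_mf)^{1/2}.
$$
Apply this to the transition probabilities of $\T_{\tau^2}$ and integrate against $\omega\,dx$:
$$
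\Hh(u_i^n)-\Hh(\tilde u_i^n)\le C\Big(\int_\Om\omega\big[(u_i^n)^2-(\tilde u_i^n)^2\big]\Big)^{1/2}\le C\tau Y_n^{1/2}.
$$
This error is absorbed by the left-hand side of \eqref{eq:Y}, up to a term $C\tau$. The entropies are bounded, so \eqref{eq:total} yields $\sum_{n\le\lceil T/\tau\rceil}\tau Y_n\le C$.

Let $\bar u^n=\tau^{-2}\int_0^{\tau^2}\T_ru^n\,dr$, so that $\|\nabla\bar u^n\|_2^2\le Y_n$. The spectral theorem gives $\int\omega(\T_rf-f)^2\le\int\omega(f^2-(\T_rf)^2)$, whence $\|\bar u^n-u^n\|_2^2\le C\tau^2Y_n$. Thus $\bar u^\tau$ is bounded in $L^2(H^1)$ and has the same limits as $u^\tau$. These limits belong to $L^2(H^1)$. They are Darcy solutions by Theorem \ref{thm:main} and Proposition \ref{prop:norm}.
\end{proof}

\subsection{The two-phase case}

\begin{proof}[Proof of Theorem \ref{thm:H1}{\rm(ii)}]
For $\delta\in(0,1/2)$, let $k_\delta$ be the projection of $[0,1]$ onto $[\delta,1-\delta]$. Put $\tilde u=(k_\delta(u_0),k_\delta(u_1))\in\Delta$ and $\tilde w=q(\tilde u,\cdot)$. If $\tilde u(x)\neq\tilde u(y)$, then the condition in \eqref{eq:nondeg} holds. Hence $\tilde u\in L^2(H^1)$.

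Define a convex function $\eta$ on $[0,1]$ by $\eta(1/2)=0$ and $\eta'=\mu_1\log k_\delta-\mu_0\log(1-k_\delta)$. It is bounded uniformly in $\delta$, and $\eta'(u_1)\in L^2(H^1)$. By convexity and \eqref{eq:CE},
$$
\int_\Om\omega\big[\eta(u_1(t))-\eta(u_1(t-\eps))\big]\le\int_{t-\eps}^t\int_\Om(s_1v_1)(t')\cdot\nabla\eta'(u_1(t))\,dx\,dt'
$$
for a.e. $t>\eps$. Divide by $\eps$, integrate in $t$, and let $\eps\to0$. Since $s_0v_0+s_1v_1$ is orthogonal to gradients, we find
$$
-C\le\iint_Qs_1v_1\cdot\nabla\eta'(u_1)=\sum_{i=0}^1\iint_Q\mu_is_iv_i\cdot\nabla\log\tilde u_i=-\sum_{i=0}^1\iint_Q\omega\,\K\nabla\tilde w_i\cdot\nabla\tilde u_i .
$$
For the last equality, note that $\nabla\tilde u=0$ a.e. outside $\{\delta<u_1<1-\delta\}$. On this set $h=\tilde w+P\one$, and $P$ drops out because $\nabla\tilde u_0+\nabla\tilde u_1=0$. By \eqref{eq:coer}, $\nabla\tilde u$ is bounded in $L^2(Q)$ uniformly in $\delta$. We conclude by letting $\delta\to0$.
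\end{proof}

\appendix

\section{The metric differential of the transport cost}\label{app}

Kirchheim's theorem \cite[Theorem 2]{Kir} states the following. If $f$ is a Lipschitz map from $\R^d$ into a metric space, then for a.e. $x$ there is a seminorm $\|\cdot\|_x$ such that
$$
{\rm dist}(f(y),f(y'))=\|y-y'\|_x+o(|y-x|+|y'-x|).
$$
Applied locally to the identity map into $(\Om,\dd)$, it gives the existence of $\|\cdot\|_x^\dd$. This is a norm because $\dd$ is comparable to the Euclidean distance.

\begin{prop}\label{prop:norm}
\begin{enumerate}[\rm(i)]
\item For a.e. $x$ and all $\xi$, $(\|\xi\|_x^\dd)^2\le\K^{-1}(x)\xi\cdot\xi$.
\item Equality holds at a.e. point $x$ where $\K$ is upper semicontinuous, in the sense that for each $\eps>0$ one has $\K\le(1+\eps)\K(x)$ near $x$.
\item The regularized scheme satisfies \eqref{eq:dtau} with $\|\xi\|_x^2=\K^{-1}(x)\xi\cdot\xi$.
\end{enumerate}
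\end{prop}

\begin{proof}
For fixed $\xi$ and small $r$, we have $\dd(x,x+r\xi)\le\int_0^r(\K^{-1}(x+t\xi)\xi\cdot\xi)^{1/2}dt$. Lebesgue's differentiation theorem on lines and Fubini's theorem give (i) for a.e. $x$. It suffices to do this for countably many $\xi$.

Almost minimizing paths from $x$ to $x+\tau\xi$ stay in the ball $B(x,C\tau|\xi|)$. In case (ii), $\K^{-1}\ge(1-o(1))\K^{-1}(x)$ on this ball, which gives the reverse inequality. In case (iii), $\K_\tau$ obeys the bounds of (A2). If $x\in\Om$ is a Lebesgue point of $\K$, then $\K_\tau=\K(x)+o(1)$ uniformly on that ball, and \eqref{eq:dtau} follows.
\end{proof}

We end with two examples in dimension $d\ge2$.

\smallskip
\emph{A dense network of fast channels} (after \cite{Stu97}). The segments contained in $\Om$ with rational endpoints form a null set. Let $U\subset\Om$ be an open neighborhood of their union, with $|U|<|\Om|$ as small as we wish. Set $\K=2I$ on $U$ and $\K=I$ elsewhere. Approximating paths by rational polygons shows that $\dd$ is the distance of the homogeneous medium with permeability $2I$. The two media thus have the same scheme, and condition (a) of Theorem \ref{thm:iff} fails on $\Om\setminus U$.

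Changing $\K$ on a null set does not help. By Fubini's theorem, almost every small translate of a rational segment meets that set in zero length, so $\|\xi\|_x^\dd\le|\xi|/\sqrt2$ still holds.

\smallskip
\emph{A nonlinear limit law.} Let $\K=d\,I$ on the lines that pass through a rational point and are parallel to a coordinate axis, and let $\K=I$ elsewhere. At almost every time at which a $C^1$ path lies on such a line, its velocity is parallel to that line. Since $|\xi|\ge|\xi|_1/\sqrt d$, every path from $x$ to $y$ has length at least $|x-y|_1/\sqrt d$. Staircase paths approach this bound locally. Hence $\|\xi\|_x^\dd=|\xi|_1/\sqrt d$, and the law \eqref{eq:law} selected by the original scheme is nonlinear.

\end{document}
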